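\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\FIXP}{\mathsf{FIXP}}
\newcommand{\FIXPa}{\mathsf{FIXP}_{a}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\clip}{\operatorname{clip}}

\title{A Short Proof of the $\FIXP$-Completeness of\\ Exact Autobidding Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Liu, and Yan showed that exact autobidding equilibria are $\FIXP$-complete in four models: second-price pacing under return-on-investment (ROI) constraints, generalized second-price (GSP) sponsored shopping under budgets or ROI constraints, and second-price throttling. We give a much shorter proof of their theorem that keeps all of its restrictions on the instances. The main new step is that three ROI-constrained bidders can simulate a constant bid in a GSP auction. Constant bids split the ranking into independent blocks, and the budget case then follows from the ROI case by rescaling. Our GSP instances have at most seven goods per bidder for every multiplier cap; the previous bound for ROI constraints was at least $2^{43}$.
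\end{abstract}

\tableofcontents

\section{Introduction}
Advertisers on large platforms seldom bid by hand. They name a budget or a return-on-investment (ROI) target, and software bids for them~\cite{ABM19}. The software typically sets one number per advertiser. In \emph{pacing} this number multiplies all of the advertiser's values, and in \emph{throttling} it is the probability of entering the auctions. At an equilibrium every constraint is met, and a control lies below its maximum only if its constraint is tight.

These equilibria can be irrational, so the natural class for finding them exactly is $\FIXP$~\cite{EY10}. Huang, Liu, and Yan~\cite{HLY26} proved $\FIXP$-completeness for four standard models, on sparse instances. The longest part of their proof concerns the generalized second-price (GSP) auction with ROI constraints. There all goods share one ranking, so a good inserted to carry a signal also disturbs its owner and whoever is ranked just above it. Constant bids would shield the gadgets from one another, but an ROI bidder has no budget that one could raise to hold its multiplier at a known value. Their proof instead cancels the unwanted payments with two groups of at least $66$ suppliers per signal, and then recovers clipping from square roots.

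We show that a constant bid can be produced by three bidders. After this step, each model needs only one short calculation.

\subsection{Main Results}
The following is Theorem~1.1 of~\cite{HLY26}, with the unspecified constants in (ii) and (iii) replaced by seven.

\begin{theorem}[Exact autobidding equilibria]\label{thm:main}
Finding an exact equilibrium is $\FIXP$-complete under separable linear reductions in each model below, and it remains hard under the listed restrictions.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \textbf{Second-price ROI pacing} with any fixed rational cap $A>1$. Each good has at most two interested bidders, each bidder values at most four goods, and the positive values come from a finite rational set determined by $A$.
\item \textbf{Budget-constrained GSP.} Budgets are positive rationals, and each bidder owns at most seven goods.
\item \textbf{ROI-constrained GSP} with the canonical cap or any fixed rational cap $A>1$. Each bidder owns at most seven goods.
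\item \textbf{Second-price throttling.} Each good receives at most three positive bids, each bidder bids on at most four goods, one priority order breaks all ties, and bids and budgets come from fixed finite rational sets.
\end{enumerate}
The hard instances in (ii) and (iii) are single no-self-pricing auctions with full display, unit click-through rates, and positive rational values. A distribution over valid orders is part of the equilibrium.
\end{theorem}

\begin{corollary}[Approximation in distance]\label{cor:strong}
In each of these settings, given a rational $\varepsilon>0$, it is $\FIXPa$-complete to find a rational vector within $\ell_\infty$-distance $\varepsilon$ of the control vector of an exact equilibrium.
\end{corollary}

Hardness in (i)--(iv) is proved in Theorems~\ref{thm:spa}, \ref{thm:budget}, \ref{thm:roi}, and~\ref{thm:throttle}, respectively, and membership is Proposition~\ref{prop:member}. We rely on two published results: the hardness of exact generalized circuits~\cite{FGHLP23} and the membership statement in (i)~\cite{FHHH24}. Everything else is proved here.

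The proof is shorter than the earlier ones for three reasons.
\begin{itemize}[itemsep=2pt]
\item For ROI-constrained GSP, Lemma~\ref{lem:posted} and one private good per bidder replace the suppliers, compensation goods, restricted affine compiler, and normalization circuits of~\cite{HLY26}.
\item Budget-constrained GSP has its own reduction in both~\cite{HLY26} and~\cite{Shi26}. Here it is a change of scale.
\item Each model uses one gadget in two variants, and each circuit variable is an affine function of one control. For throttling, a chain of three bidders replaces the five gadgets, nonlinear encoding, and decoding bidders of~\cite{HLY26}.
\end{itemize}
The paper~\cite{HLY26} also shows that every circuit solution arises from some equilibrium. That fact is not part of the theorem and is not needed for it, and we do not reprove it.

\subsection{Related Work}

\paragraph{Pacing and throttling.}
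Exact second-price pacing with budgets is $\PPAD$-complete~\cite{CKK24,FHHH24}. Weak approximation is $\PPAD$-hard for ROI pacing~\cite{LT24} and for throttling~\cite{CKK21,Liu26}. Shimizu~\cite{Shi26} proved $\FIXP$-completeness for three of our four models in the same month as~\cite{HLY26}, leaving out ROI-constrained GSP. Shimizu's throttling instances have no tied bids, whereas ours do. Our pacing gadget is that of~\cite{HLY26} with fixed parameters, and our presence and absence goods also come from that paper.

\paragraph{GSP and structural restrictions.}
Sponsored shopping was introduced in~\cite{DLPST26}. Hansen, Li, and Nie~\cite{HLN26} proved $\FIXP$ membership and $\PPAD$-hardness of weak approximation. Guard bids, geometrically separated scales, and repeated goods priced by one signal appear in their reductions. The two tied main goods and the middle good that makes their payments nonlinear follow~\cite{HLY26}, where the calculation is traced to the irrational examples of~\cite{HLN26}. We have not seen the three-bidder construction of Lemma~\ref{lem:posted} elsewhere.

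\paragraph{Circuit methods.}
We claim no novelty for the arithmetic behind Theorem~\ref{thm:criterion}. Both~\cite{HLY26} and~\cite{Shi26} invert a nonlinear response by feedback, extract a reciprocal, and turn it into a square. The reduction to two gate types and the particular squaring identity that we use are in~\cite{Shi26}. Squaring by reciprocals goes back to Hua's identity and is standard for $\exists\mathbb R$-hardness~\cite{AAM17}. Appendix~\ref{app:member} follows the membership proof of~\cite{HLN26}, based on pseudogates~\cite{FHHH23} and quantile coupling, with a sorting network in place of its insertion procedure.

\section{Preliminaries}
We write $[t]_+=\max\{t,0\}$, $\clip_{[a,b]}(t)=\min\{b,\max\{a,t\}\}$, and $\clip=\clip_{[0,1]}$.

\subsection{Auction Models and Equilibrium Conditions}

\paragraph{Second-price ROI pacing.}
Bidder $i$ has values $v_{ij}\ge0$, chooses $\alpha_i\in[1,A]$, and bids $\alpha_iv_{ij}$ on good $j$. A good with a positive bid is divided among its highest bidders. Its unit price is the second-highest bid, counted with multiplicity, or zero if there is none. Let $V_i$ and $P_i$ be the value received and the amount paid by $i$. The multipliers and shares form an equilibrium if, for all $i$,
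\begin{equation}\label{eq:roi}
P_i\le V_i,\qquad\text{with equality if }\alpha_i<A.
\end{equation}
We call $V_i-P_i$ the \emph{surplus} of $i$. It is a sum of contributions from individual goods.

\paragraph{GSP sponsored shopping.}
Each good $j$ has one owner $i$ and a value $v_j>0$, and it bids $\alpha_iv_j$. An order of the goods is \emph{valid} if its bids are nonincreasing. The price of a good is the bid of the first later good with a different owner, or zero if there is none. Values and prices in position $k$ are weighted by a click-through rate $c_k\ge0$. Now $V_i$ and $P_i$ are expectations under a distribution over valid orders, which is part of the equilibrium.

An \emph{ROI equilibrium} has $\alpha_i\in[1,A]$ and satisfies~\eqref{eq:roi}. The cap $A$ is either a prescribed rational greater than one or the \emph{canonical cap} $A_0=1+(\sum_jv_j)/\min_jv_j$. A \emph{budget equilibrium} for budgets $B_i>0$ has $\alpha_i\in[0,1]$ and $P_i\le B_i$, with equality if $\alpha_i<1$.

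Outside Appendix~\ref{app:member}, every $c_k$ equals one, so $V_i$ is simply the total value owned by $i$. We repeatedly use the fact that \emph{a good pays at most its own bid, and at least the bid of any later good with a different owner}.

\paragraph{Second-price throttling.}
Bidder $i$ has fixed bids $b_{ij}\ge0$ and a budget $B_i>0$, and participates independently with probability $\theta_i$. Each good is sold to the participants by a second-price auction, with ties broken by one fixed priority order. Let $P_i$ be the expected payment of $i$ given that it participates. Equilibrium requires $\theta_iP_i\le B_i$, with equality if $\theta_i<1$. Equivalently,
\begin{equation}\label{eq:response}
\theta_i=B_i/\max\{B_i,P_i\}.
\end{equation}

\subsection{FIXP Completeness and Strong Approximation}
A \emph{separable linear} (SL) reduction computes, in polynomial time, a target instance together with a decoder. The decoder turns every target solution into a source solution, and each of its outputs is a rational affine function of one coordinate. The class $\FIXP$ consists of the problems that SL-reduce to finding a fixed point of a continuous self-map of a rational box, given by a circuit with rational constants and gates $+,-,\times,\div,\min,\max$. The class $\FIXPa$ consists of the corresponding problems of approximating a solution in distance~\cite{EY10}.

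\begin{proposition}[Membership]\label{prop:member}
In each model above, an equilibrium exists and finding one is in $\FIXP$. For GSP this holds for every cap, and the distribution can be taken to have polynomial support.
\end{proposition}

For second-price ROI pacing this is \cite[Theorems~7.2 and~7.3]{FHHH24}. Appendix~\ref{app:member} proves the other cases.

\subsection{Source Circuits}
A \emph{generalized circuit} has variables in $[0,1]$ and, for each variable, one equation that expresses it as a gate function of circuit variables. Cycles are allowed. A solution satisfies all of the equations.

\begin{lemma}[{\cite[Proposition~5.6]{FGHLP23}}]\label{lem:source}
Solving a generalized circuit with gates $1-x$, $\min\{1,x+y\}$, and $x^2$ is $\FIXP$-complete under SL reductions.
\end{lemma}

\section{Technical Overview}

\subsection{Representing Variables and Gates}
Each equilibrium condition is an inequality that becomes an equality when a control leaves its maximum. We give our gates the same form, with the value $0$ corresponding to the maximum control.

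\begin{definition}[Curves and circuits]\label{def:circuit}
A \emph{curve} is a function
\[\psi(y)=a_0+a_1y+\frac{a_2}{\rho-y}\]
with rational parameters, $a_2\ne0$, and $\rho>1$, that is strictly decreasing on $[0,1]$ and satisfies $0<\psi(0)<1$.

A \emph{$\psi$-circuit} consists of \emph{linear} gates, with zero, one, or two inputs, and \emph{curved} gates, with one input. Inputs are gates, and cycles and repetitions are allowed. Put $\psi_g(y)=1-y$ if $g$ is linear and $\psi_g=\psi$ if $g$ is curved. Given numbers $x_g$, let $\Sigma_g$ be the sum of $x_f$ over the inputs $f$ of $g$. The numbers form a \emph{solution} if every gate satisfies $x_g\in[0,1]$ and
\begin{equation}\label{eq:gate}
\Sigma_g\ge\psi_g(x_g),\qquad\text{with equality if }x_g>0.
\end{equation}
\end{definition}

A linear gate therefore computes $x_g=[1-\Sigma_g]_+$.

\begin{theorem}[Any curve suffices]\label{thm:criterion}
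For every fixed curve $\psi$, solving a $\psi$-circuit is $\FIXP$-hard under SL reductions, even if each gate is used as an input at most twice.
\end{theorem}

Appendix~\ref{app:arith} gives the proof. From now on, all circuits obey this bound on uses.

\subsection{Preserving the Equilibrium Condition}
Each gate $g$ has an \emph{output bidder} $O_g$, whose control encodes $x_g$. Other gates must read this control without disturbing the constraint of $O_g$. In second-price pacing, $O_g$ sends its signal by losing a good, which costs nothing. In throttling, each signal costs $O_g$ a constant, and the gadget is designed around that constant.

In GSP, we place a constant bid equal to the value of the signal good directly below it. The good then pays exactly its value and contributes no surplus. Two more constant bids, one on each side of a large private good, confine each multiplier to a short interval. With a prescribed cap, constant bids come from bidders who sit at the cap. With the canonical cap, they come from three bidders who price one another in a cycle. One of the three pays a bid of the bidder to be pinned and nothing else, so its ROI equation fixes that bid exactly. The third multiplier absorbs whatever the pinned bidder pays elsewhere.

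\subsection{Completing the Reduction}
For each model it remains to name a curve and to check that every equilibrium satisfies $x_g\in[0,1]$ and~\eqref{eq:gate}. Equilibria exist by Proposition~\ref{prop:member}, so none has to be constructed. All our decoders have constant slope, so an approximation in distance decodes to an approximation in distance, with a constant factor lost in $\varepsilon$. Together with membership, this gives Corollary~\ref{cor:strong}.

\section{Second-Price ROI Pacing}

\begin{theorem}\label{thm:spa}
Fix a rational $A>1$ and let $m=A-1$. Second-price ROI pacing is $\FIXP$-hard with at most two positive values per good and four per bidder, all in $\{m/4,\,1,\,1+m/4,\,A\}$.
\end{theorem}

\subsection{The Auction Structure}
Use the function
\[\psi(y)=\frac12-y+\frac1{4(2-y)}.\]
It is a curve, since $\psi'\le-3/4$ on $[0,1]$ and $\psi(0)=5/8$. For each gate $g$ of a $\psi$-circuit, create the output bidder $O_g$ and a \emph{helper} $H_g$. Put $\sigma=0$ if $g$ is linear and $\sigma=1/4$ if it is curved, and add the following goods:
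\begin{itemize}[itemsep=2pt]
\item a \emph{private good} for each of $O_g$ and $H_g$, worth $m/4$ to that bidder alone;
\item a \emph{signal good} for each input $f$ of $g$, worth $1$ to $O_f$ and $A$ to $H_g$;
\item a \emph{main good}, worth $1$ to $O_g$ and $1+\sigma m$ to $H_g$.
\end{itemize}
Each bidder values one private good, one main good, and at most two signal goods. Decode $x_g=2(A-\alpha_{O_g})/m\ge0$.

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:spa}]
Fix an equilibrium. A bidder with multiplier one never pays more than its value for a good, and it gets its private good for free. Its surplus would be positive, contrary to~\eqref{eq:roi}, so all multipliers exceed one. Hence $H_g$ wins the signal good of each input $f$ and gains $A-\alpha_{O_f}=mx_f/2$ on it. Outside the main good, $O_g$ thus has surplus $m/4$ and $H_g$ has surplus $m(1/4+\Sigma_g/2)$.

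On the main good, $H_g$ bids at least as much as $O_g$. Otherwise it would lose, have positive surplus, and hence bid at least $A$, a contradiction. The price is therefore $\alpha_{O_g}=1+ms$, where $s=1-x_g/2$. If $q$ is the share of $O_g$, the two ROI constraints are
\begin{equation}\label{eq:spa}
qs\le\frac14,\qquad (1-q)(s-\sigma)\le\frac14+\frac{\Sigma_g}2.
\end{equation}
Suppose $x_g>0$. Then the first constraint is tight, so $q>0$ and the bids are tied. This gives $\alpha_{H_g}\le\alpha_{O_g}<A$, so the second is tight too. Adding the two equalities gives $s\ge1/2$.

In all cases, then, $x_g\in[0,1]$ and $s>\sigma$. Substituting $q\le1/(4s)$ into the second constraint yields
\[\Sigma_g\ge2\Bigl(1-\frac1{4s}\Bigr)(s-\sigma)-\frac12=1-x_g-2\sigma+\frac{\sigma}{2-x_g}=\psi_g(x_g),\]
with equality if $x_g>0$. This is~\eqref{eq:gate}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

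\section{ROI-Constrained GSP}

\begin{theorem}\label{thm:roi}
For the canonical cap and for every fixed rational cap $A>1$, ROI-constrained GSP is $\FIXP$-hard with full display, unit click-through rates, and at most seven goods per bidder.
\end{theorem}

\subsection{Posted Bids}
A \emph{posted bid} is a good with no owner and a fixed positive rational bid. It takes part in the ranking and can set the price of any owned good, but it carries no equilibrium condition. We first show that posted bids can be simulated.

\begin{lemma}[Removing posted bids]\label{lem:posted}
Let $\mathcal I$ be an auction with posted bids $b_1,\dots,b_K$, the largest of which, $b$, is more than twice the total value of the owned goods. For either cap convention, we can replace the posted bids in polynomial time by new bidders with at most three goods each. Every equilibrium of the resulting auction restricts to an equilibrium of $\mathcal I$ with the same numerical cap.
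\end{lemma}

\begin{proof}
We replace each $b_k$ by a \emph{stand-in} good with a new owner, and we add some \emph{large} goods. We will show that in every equilibrium the stand-in bids exactly $b_k$ and the large goods precede all original goods. Deleting the large goods then changes no price paid by an original bidder, which proves the lemma.

\medskip\noindent\emph{Prescribed cap $A$.}
Let $s_k=(3A)^kb$. A new bidder owns the stand-in, of value $b_k/A$, and one large good of value $s_k$. Original goods and stand-ins bid at most $As_0$, and large good $k$ bids in $[s_k,As_k]$. These ranges are disjoint, so large good $k$ pays at most $As_{k-1}=s_k/3$. The stand-in pays at most $b_k\le s_k/3$. The new bidder thus has positive surplus, so its multiplier is $A$, as required.

\medskip\noindent\emph{Canonical cap.}
Let $s_k=1000^kb$. For each $k$ add three bidders $X,Y,Z$. Bidder $X$ owns the stand-in, of value $b_k/2$, a \emph{high} good of value $14s_k$, and a \emph{low} good of value $s_k$. Bidders $Y$ and $Z$ own one good each, of values $10s_k$ and $2s_k$. The last four goods are the large ones. Measure money in units of $s_k$, so that
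\[15<V_X<16,\qquad V_Y=10,\qquad V_Z=2.\]
Write the four large bids as $14x$, $y$, $z$, and $x$, where $x=\alpha_X\ge1$, $y\ge10$, and $z\ge2$. Our goal is $x=2$.

\smallskip\noindent\emph{Step 1: bounds.}
ROI feasibility alone gives
\[z\le y,\qquad y\le14x,\qquad x\le y.\]
Indeed, if one of these failed, then respectively $Z$ would pay at least $10$, $Y$ would pay at least $14$, or $X$ would pay at least $20$. Next, whichever of the high good and $Y$'s good comes first pays at least $y$, so $y\le V_X+V_Y<26$. Similarly $z\le V_Y+V_Z=12$. All three multipliers are therefore below $26$, while $A_0>27$. Hence $X$, $Y$, and $Z$ each pay exactly their value.

\smallskip\noindent\emph{Step 2: isolation.}
Step~1 holds for every $k$. In absolute terms, the large goods of triple $k$ thus bid in $[s_k,364s_k]$, and all stand-ins bid less than $13b$. No original good outbids the stand-in for $b$, since it would pay at least $b/2$, more than its owner's total value. So the large goods precede all original goods. Moreover, in units of $s_k$, the four large goods of triple $k$ are consecutive, and every later good bids less than $0.4$.

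\smallskip\noindent\emph{Step 3: $z>x$.}
Suppose $z\le x$. If $z<x$, then $Z$'s good is the last of the four and pays less than $0.4<V_Z$. So $z=x\ge2$, and $14x\ge28>y$. The high good therefore comes first, and $Y$ pays at most $x$, which forces $x\ge10$. Now all four goods bid at least $10$, and each of the first three is followed at some point by one with a different owner. The triple pays at least $30$, but its total value is below $28$, a contradiction.

\smallskip\noindent\emph{Step 4: $x=2$.}
By Step~3 the low good is the last of the four. It and the stand-in pay less than $0.4$ each, and the high good pays at most $y$. Since $X$ pays more than $15$, we get $y>14>z$. Thus $14x\ge y>z>x$, and $Z$ pays exactly $x$. Hence $x=V_Z=2$.
\end{proof}

\subsection{The Auction Structure}
Let $u=\min\{A,6/5\}$ for a prescribed cap $A$, and let $u=6/5$ for the canonical cap. In both cases the cap is at least $u$. Put $m=u-1$ and $e=1+m/4$, and define
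\begin{equation}\label{eq:gspcurve}
\psi(y)=\frac2{m^2}\Bigl(up+\frac ep-ue-\frac1u-me\Bigr),\qquad\text{where }p=u-\frac{my}2.
\end{equation}
This has the form in Definition~\ref{def:circuit}, with $\rho=2u/m$. It is strictly decreasing on $[0,1]$, because $e<u$ makes $up+e/p$ increasing for $p\ge1$. Substituting $p=u$ gives $\psi(0)=1-1/(2u)\in(0,1)$. So $\psi$ is a curve.

Number the gates of a $\psi$-circuit $g=1,\dots,N$. Gate $g$ has bidders $O_g$ and $H_g$, scale $\lambda=4^g$, and the blocks of goods in Table~\ref{tab:blocks}. Let $W$ be the total value owned in all main and signal blocks. Number the bidders $i=1,\dots,2N$, and put $h_i=2^iW/m\ge10W$. Finally, post one more bid, equal to three times the total value of all owned goods. Its only purpose is to meet the hypothesis of Lemma~\ref{lem:posted}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
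\toprule
Block & Owners and values & Posted bids & Range\\
\midrule
Main, $g$ linear & $O_g$: $\lambda$;\quad $H_g$: $\lambda$ & $\lambda$ & $[\lambda,\,u\lambda]$\\
Main, $g$ curved & $O_g$: $\lambda$;\quad $H_g$: $\lambda$ and $\lambda/u$ & $\lambda/u$ & $[\lambda/u,\,u\lambda]$\\
Signal, $j$th input $f$ & $O_f$: $d$;\quad $H_g$: $j+1$ goods of value $ud$ & $d$ & $[d,\,u^2d]$\\
Private, $i\in\{O_g,H_g\}$ & $i$: $h_i$ & $h_i-m\lambda/4$,\ \ $uh_i$ & $[0.9h_i,\,1.2h_i]$\\
\bottomrule
\end{tabular}
\caption{The blocks of gate $g$. In a signal block, $j\in\{1,2\}$ and $d=\lambda/(j+1)$.}
\label{tab:blocks}
\end{table}

We call the two goods of value $\lambda$ the \emph{main goods}, and the good of value $\lambda/u$ the \emph{middle good}. A helper owns at most $1+2+3+1=7$ goods, and an output bidder at most four. Decode $x_g=2(u-\alpha_{O_g})/m$.

If all multipliers lie in $[1,u]$, each block's bids lie in its listed range. These ranges are pairwise disjoint. The signal and main ranges of gate $g$ lie in
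\[[\lambda/3,\,0.48\lambda],\qquad[\lambda/2,\,0.72\lambda],\qquad[5\lambda/6,\,1.2\lambda],\]
and those of gate $g+1$ start at $4\lambda/3$ or higher. The private ranges lie above all of these, and they double from one bidder to the next.

\subsection{Linear and Curved Gadgets}
Fix an equilibrium of this auction with posted bids, for any cap that is at least $u$.

\begin{lemma}[Ranges and surpluses]\label{lem:surplus}
All multipliers lie in $(1,u]$. Outside the main block of $g$, the surplus of $O_g$ is at most $m\lambda/4$ and that of $H_g$ is at most $m\lambda(1/4+\Sigma_g/2)$. Each bound is an equality if that bidder's multiplier is below $u$.
\end{lemma}

\begin{proof}
If $\alpha_i>u$, the private good of $i$ pays at least $uh_i>h_i+W\ge V_i$, which is infeasible. So all multipliers are at most $u$, and the blocks do not interleave. The private good of $i$ then has surplus at most $m\lambda/4$, with equality if $\alpha_i<u$. If $\alpha_i=1$, no other good of $i$ pays more than its value. The surplus of $i$ would then be positive, contrary to~\eqref{eq:roi}.

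Since all multipliers lie in $(1,u]$, a signal block has the goods of $H_g$ first, then the good of $O_f$, then the posted bid. The good of $O_f$ pays exactly its value $d$. Each good of $H_g$ pays $\alpha_{O_f}d$, so together they have surplus $(j+1)d(u-\alpha_{O_f})=m\lambda x_f/2$.
\end{proof}

\begin{lemma}[Gate conditions]\label{lem:gates}
The numbers $x_g$ form a solution of the circuit.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:surplus} gives $x_g\ge0$ for all $g$. Fix a gate $g$. Both main goods bid more than $\lambda$. The middle good, if present, bids in $(\lambda/u,\lambda]$ and so pays exactly its value. The later of the two main goods pays at most its value $\lambda$. If $O_g$ and $H_g$ had different multipliers, the smaller one would be below $u$ and its bidder would have positive surplus. Hence they share the multiplier $p=u-mx_g/2$.

Let $q$ be the probability that the main good of $O_g$ comes first. The first main good pays $p\lambda$. In a linear gate the second pays $\lambda$. In a curved gate, the second pays the middle bid $p\lambda/u$ if it belongs to $O_g$. If it belongs to $H_g$, it skips the middle good and pays $\lambda/u$. By Lemma~\ref{lem:surplus}, the ROI constraints of $O_g$ and $H_g$, divided by $\lambda$, give
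\begin{align}
\text{linear:}\qquad qp+(1-q)&\le e,& (1-q)p+q&\le e+m\Sigma_g/2;\label{eq:lin}\\
\text{curved:}\qquad qp+(1-q)p/u&\le e,& (1-q)p+q/u&\le e+m\Sigma_g/2.\label{eq:cur}
\end{align}
If $x_g>0$, then $p<u$ and these are equalities. In either row the left sides sum to at most $p+1$, so in this case $p\ge1+m/2$. Thus $x_g\le1$ always.

Adding the inequalities in~\eqref{eq:lin} gives $\Sigma_g\ge1-x_g$. In~\eqref{eq:cur}, the first inequality says $mq\le ue/p-1$. Since $p>1/u$, the second then gives
\[me+\frac{m^2\Sigma_g}2\ \ge\ mp-mq\Bigl(p-\frac1u\Bigr)\ \ge\ up+\frac ep-ue-\frac1u,\]
which is $\Sigma_g\ge\psi(x_g)$ by~\eqref{eq:gspcurve}. For both gate types, equality holds throughout if $x_g>0$.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:roi}]
Build the auction above and remove its posted bids by Lemma~\ref{lem:posted}. The result has $O(N)$ goods, with positive rational values of polynomial bit length, and at most seven goods per bidder. By Lemmas~\ref{lem:posted} and~\ref{lem:gates}, each of its equilibria decodes to a solution of the circuit. Theorem~\ref{thm:criterion} gives hardness.
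\end{proof}

\section{Budget-Constrained GSP}

\begin{theorem}\label{thm:budget}
Budget-constrained GSP is $\FIXP$-hard with full display, unit click-through rates, positive rational values and budgets, and at most seven goods per bidder.
\end{theorem}

\begin{proof}
Take an instance from Theorem~\ref{thm:roi} with cap $A=2$, in which bidder $i$ owns total value $V_i$. Double every value and set $B_i=V_i$. Given a budget equilibrium with multipliers $\alpha'$, put $\alpha=2\alpha'$. These multipliers produce the same bids in the original instance. If $\alpha_i<1$, then $P_i\le\alpha_iV_i<B_i$, which would force $\alpha'_i=1$. Hence $\alpha_i\in[1,2]$, and the budget conditions are exactly~\eqref{eq:roi}. So $\alpha$, with the same distribution over orders, is an ROI equilibrium.
\end{proof}

\section{Second-Price Throttling}

\begin{theorem}\label{thm:throttle}
Second-price throttling is $\FIXP$-hard with a common tie priority, at most three positive bids per good and four per bidder, positive bids in $\{\frac14,\frac12,1,2,6,12\}$, and budgets in $\{\frac14,2,8,9\}$.
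\end{theorem}

\subsection{The Auction Structure}
A \emph{dummy} is a bidder with budget $2$ that bids on one good and ranks below all non-dummies in the tie priority. Below, a dummy wins only when no other positive bidder on its good is present. It therefore never pays, and it participates with probability one. We use three kinds of goods, each with a weight $w$.
\begin{itemize}[itemsep=2pt]
\item On a \emph{presence good} from $j$ to $i$, bidder $i$ bids $2w$ and $j$ bids $w$. It adds $w\theta_j$ to $P_i$ and nothing to $P_j$.
\item A \emph{constant good} for $i$ is a presence good from a fresh dummy to $i$. It adds $w$ to $P_i$.
\item On an \emph{absence good} from $j$ to $i$, bidder $j$ bids $2w$, while $i$ and a fresh dummy bid $w$. It adds $w(1-\theta_j)$ to $P_i$ and $w$ to $P_j$.
\end{itemize}

Use the curve
\[\psi(y)=\frac{6-7y}{12-2y}=\frac72-\frac{18}{6-y},\]
which is decreasing and has $\psi(0)=1/2$. Gate $g$ has three bidders $S_g$, $T_g$, and $O_g$, with budgets $1/4$, $\beta$, and $2$. Here $\beta=8$ if $g$ is linear and $\beta=9$ if it is curved. Add the following goods:
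\begin{itemize}[itemsep=2pt]
\item an absence good of weight $1$ from $O_f$ to $S_g$ for each input $f$, and a constant good of weight $1/4$ for $S_g$;
\item a presence good of weight $6$ from $S_g$ to $T_g$, and an absence good of weight $6$ from $T_g$ to $O_g$;
\item $2-k$ constant goods of weight $1$ for $O_g$, where $k\le2$ is the number of times $g$ is used as an input.
\end{itemize}
Bidders $S_g$, $T_g$, and $O_g$ bid on at most four, two, and three goods, respectively. Decode $x_g=2(1-\theta_{O_g})\ge0$.

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:throttle}]
Fix an equilibrium and a gate, and drop the subscript $g$. The conditional payments are
\[P_S=\frac14+\frac\Sigma2,\qquad P_T=6+6\theta_S,\qquad P_O=2+6(1-\theta_T).\]
By~\eqref{eq:response}, $\theta_S=1/(1+2\Sigma)$ and $\theta_O=2/P_O$. In particular $x<2$, and $x>0$ exactly when $\theta_T<1$. Since $\theta_O=1-x/2$, we obtain
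\[P_T=\frac{12(1+\Sigma)}{1+2\Sigma},\qquad\theta_T=\frac{2(3-2x)}{3(2-x)}.\]
The budget condition $\theta_TP_T\le\beta$ therefore reads
\[8(3-2x)(1+\Sigma)\le\beta(2-x)(1+2\Sigma),\qquad\text{with equality if }x>0.\]
For $\beta=8$ the inequality simplifies to $\Sigma\ge1-x$. For $\beta=9$ it simplifies to $(12-2x)\Sigma\ge6-7x$. This is~\eqref{eq:gate}. In both cases, equality and $\Sigma\ge0$ imply $x\le1$. Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\section{Conclusion}
Once constant bids can be simulated, ROI-constrained GSP is hard for essentially the same reason as second-price ROI pacing, and the budget model inherits this hardness. Seven goods per bidder suffice for every cap. The question of~\cite{HLY26}, whether exact GSP equilibria are tractable with two goods per bidder, is not settled by our construction.

\section*{AI Methodology}
This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked or independently reviewed.

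\appendix
\section{Membership in FIXP}\label{app:member}
We prove the remaining cases of Proposition~\ref{prop:member}. In each case, existence follows from Brouwer's theorem.

\paragraph{Throttling.}
As in~\cite{CKK21}, use the map~\eqref{eq:response}, whose denominators are positive. For good $j$, order the bidders by bid and then by priority. The contribution of $j$ to $P_i$ is
\[\sum_{k\text{ after }i}b_{kj}\theta_k\prod_{l\text{ before }k,\ l\ne i}(1-\theta_l),\]
so the map has a circuit of polynomial size.

\paragraph{GSP.}
Allow arbitrary click-through rates. Let $D$ be the multiplier interval, either $[0,1]$ or $[1,A]$, where $A$ may be part of the input. Fix a sorting network with polynomially many comparators $\ell=1,\dots,L$, such as bubble sort, that sorts the bids into nonincreasing order. Just before comparator $\ell$ acts, let $\Delta_\ell(\alpha)$ be the bid in its later position minus the bid in its earlier position. These quantities are computed with $\min$ and $\max$ gates.

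For $s\in[0,1]^L$, let $\Pi(s)$ be the product, in the order of the network, of the matrices $(1-s_\ell)I+s_\ell T_\ell$, where $T_\ell$ swaps the two positions of comparator $\ell$. For Boolean $s$ this is the matrix of an order, with $\Pi_{kj}=1$ when good $j$ is in position $k$. Call a Boolean $s$ \emph{consistent} if $s_\ell=1$ whenever $\Delta_\ell>0$ and $s_\ell=0$ whenever $\Delta_\ell<0$. A consistent $s$ departs from the sorting run only on pairs of equal bids, so its order is valid.

Let $\mathcal J_i$ be the set of goods owned by $i$, and let $b_j$ be the bid of good $j$. Put $o_{ik}=\sum_{j\in\mathcal J_i}\Pi_{kj}$ and $\beta_k=\sum_j\Pi_{kj}b_j$. For consistent $s$, the value and payment of $i$ in the corresponding order are
\[V_i=\sum_kc_k\sum_{j\in\mathcal J_i}\Pi_{kj}v_j,\qquad P_i=\sum_kc_k\,o_{ik}\max_{k'>k}\,(1-o_{ik'})\beta_{k'},\]
where an empty maximum is zero. These formulas make sense for all $s\in[0,1]^L$. Let $F_i(s,\alpha)$ be $B_i-P_i$ in the budget model and $V_i-P_i$ in the ROI model.

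Our map has variables $\alpha_i\in D$ and $\eta,s^0,\dots,s^L\in[0,1]^L$. Sort the entries of $\eta$, together with $0$ and $1$, as $0=t_0\le t_1\le\dots\le t_{L+1}=1$. Put $w_r=t_{r+1}-t_r$ and $\mu_r=(t_r+t_{r+1})/2$, and update
\[\eta_\ell\gets\clip(\eta_\ell+\Delta_\ell),\qquad s^r_\ell\gets\clip(s^r_\ell+\eta_\ell-\mu_r),\qquad\alpha_i\gets\clip_D\Bigl(\alpha_i+\sum_{r=0}^Lw_rF_i(s^r,\alpha)\Bigr).\]
Additional coordinates record the numbers $w_r$ and the entries of $\Pi(s^r)$, all of which lie in $[0,1]$. This is a continuous self-map of a box with a circuit of polynomial size.

At a fixed point, $\eta_\ell=1$ if $\Delta_\ell>0$, and $\eta_\ell=0$ if $\Delta_\ell<0$. If $w_r>0$, then $\mu_r$ lies in $(0,1)$ and differs from every $\eta_\ell$, so $s^r$ is Boolean and consistent. The weights $w_r$ therefore define a distribution on at most $L+1$ valid orders, and $\sum_rw_rF_i(s^r,\alpha)$ is the expected slack of bidder $i$. Positive slack forces $\alpha_i=\max D$. Negative slack would force $\alpha_i=\min D$. This is impossible, because a bidder pays nothing at multiplier $0$ and at most its value at multiplier $1$. So every fixed point gives an equilibrium.\qed

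\section{Shared Arithmetic}\label{app:arith}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Say that a subcircuit \emph{computes} a function $f$ if its output equals $f$ of its inputs in every assignment that satisfies its gates. We compute the three gates of Lemma~\ref{lem:source} by subcircuits of fixed size.

\medskip\noindent\emph{Clipped affine functions.}
Linear gates compute the constant $1$, the complement $1-x$, and $[1-x-y]_+$. Taking complements gives $\min\{1,x+y\}$ and $[x-y]_+$. Repeated addition gives $\min\{1,kx\}$ for each positive integer $k$. For $k\ge2$, the feedback equation
\[y=\bigl[x-\min\{1,(k-1)y\}\bigr]_+\]
computes $x/k$: this value solves it, and the right side is nonincreasing in $y$, so there is no other solution.

Write any rational affine function as $f=K(f_+-f_-)$, where $K$ is a positive integer and each of $f_\pm$ has nonnegative coefficients, including the constant term, of sum at most one. Division and addition compute $f_\pm$ without reaching above one. We then obtain $\clip(f)=\min\{1,K[f_+-f_-]_+\}$.

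\medskip\noindent\emph{A reciprocal.}
Choose a rational $\delta\in(0,1/2]$ with $\psi(2\delta)>0$. Given $x$, compute $t=\delta(2-x)\in[\delta,2\delta]$, so that $0<\psi(t)<1$. Let $y$ be the output of a curved gate with input $z$, and close the loop by
\[z=\clip(z+y-t).\]
If $y>t$, then $z=1$, whereas~\eqref{eq:gate} gives $z=\psi(y)<\psi(t)<1$. If $y<t$, then $z=0$, whereas $z\ge\psi(y)>\psi(t)>0$. Hence $y=t>0$ and $z=\psi(t)$. With $r=(\rho-2\delta)/\delta>0$ we have $\rho-t=\delta(r+x)$. One more affine step therefore computes
\[R(x):=\frac r{r+x}=\frac{\delta r}{a_2}\,(z-a_0-a_1t)\in[0,1].\]

\medskip\noindent\emph{A square.}
Let $\tau=r+1/2$ and compute
\[w=\frac\tau2\left(R\Bigl(\frac{1+x}2\Bigr)+R\Bigl(\frac{1-x}2\Bigr)\right)-r=\frac{rx^2}{4\tau^2-x^2}.\]
Since $4\tau^2-1=4r(r+1)$, this lies in $[0,1]$. Then $x^2=4\tau^2\bigl(1-R(w)\bigr)$.

\medskip\noindent\emph{The reduction.}
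Replace each gate of a source circuit by its subcircuit. Next, if a gate is used $d$ times, attach to it a chain of $2d$ one-input linear gates, and let the $j$th use read the $2j$th gate of the chain. An even number of complements preserves the value, and now every gate is used at most twice. The circuit has grown by a constant factor. Each of its solutions restricts to a solution of the source circuit, so Lemma~\ref{lem:source} gives the result.
\end{proof}

\begin{thebibliography}{FGHLP23}

\bibitem[AAM17]{AAM17}
M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow.
The art gallery problem is $\exists\mathbb R$-complete.
arXiv:1704.06969, 2017.

\bibitem[ABM19]{ABM19}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta.
Autobidding with constraints.
In \emph{Proceedings of WINE}, 2019.

\bibitem[CKK21]{CKK21}
X.~Chen, C.~Kroer, and R.~Kumar.
Throttling equilibria in auction markets.
In \emph{Proceedings of WINE}, 2021. arXiv:2107.10923.

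\bibitem[CKK24]{CKK24}
X.~Chen, C.~Kroer, and R.~Kumar.
The complexity of pacing for second-price auctions.
\emph{Mathematics of Operations Research}, 49(4):2109--2135, 2024.

\bibitem[DLPST26]{DLPST26}
P.~D\"utting, Y.~Li, R.~Paes Leme, K.~Spendlove, and Y.~Teng.
Autobidding equilibria in sponsored shopping.
arXiv:2602.21966, 2026.

\bibitem[EY10]{EY10}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[FGHLP23]{FGHLP23}
A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, P.~Lazos, and D.~Po\c{c}as.
On the complexity of equilibrium computation in first-price auctions.
\emph{SIAM Journal on Computing}, 52(1):80--131, 2023.

\bibitem[FHHH23]{FHHH23}
A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender.
FIXP-membership via convex optimization: Games, cakes, and markets.
\emph{SIAM Journal on Computing}, 2023. arXiv:2111.06878.

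\bibitem[FHHH24]{FHHH24}
A.~Filos-Ratsikas, K.~A. Hansen, K.~H{\o}gh, and A.~Hollender.
PPAD-membership for problems with exact rational solutions: A general approach via convex optimization.
In \emph{Proceedings of STOC}, pages 1204--1215, 2024. Theorem numbers refer to arXiv:2312.01237.

\bibitem[HLN26]{HLN26}
K.~A. Hansen, Y.~Li, and X.~Nie.
Complexity of autobidding equilibria in GSP sponsored shopping.
arXiv:2610.13716, 2026.

\bibitem[HLY26]{HLY26}
Y.~Huang, Z.~Liu, and Y.~Yan.
On the complexity of exact autobidding equilibria.
arXiv:2611.04475, 2026.

\bibitem[Liu26]{Liu26}
Z.~Liu.
Tight inapproximability of pacing and throttling equilibria in second-price auctions.
arXiv:2608.16682, 2026.

\bibitem[LT24]{LT24}
J.~Li and P.~Tang.
Vulnerabilities of single-round incentive compatibility in auto-bidding: Theory and evidence from ROI-constrained online advertising markets.
In \emph{Proceedings of IJCAI}, 2024.

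\bibitem[Shi26]{Shi26}
N.~Shimizu.
FIXP-completeness in second-price auctions.
arXiv:2611.00543, 2026.

\end{thebibliography}
\end{document}
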